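\documentclass[aps,amssymb,pra,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Ci}{{\rm Ci}}

\begin{document}

\title{Exact exponent of tunneling from a non-homogeneous quantum wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electron moving along a non-homogeneous quantum wire can spend a part of its longitudinal energy on tunneling in a transverse electric
field. It has been predicted that, above a threshold field, the penetration through an almost classical barrier then ceases to be
exponentially small. We find the exact semiclassical exponent, with matching upper and lower bounds, for a class of analytic profiles which
includes the Gaussian one used in that prediction. The exponent is strictly smaller than for a homogeneous wire and strictly larger than the
WKB value for the total energy. There is no threshold. At the parameters where the exponent was predicted to vanish, it differs from its
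homogeneous value $4/3$ by less than $3\times10^{-5}$. The escape time is exponentially long for every bounded profile, also when the
barrier contains weak impurities.
\end{abstract}

\maketitle

\section{Introduction}

The probability of tunneling through a one-dimensional barrier is given, with exponential accuracy, by the Wentzel--Kramers--Brillouin (WKB)
formula \cite{LANDAU}. For decay from the bottom of a multi-dimensional well the same role is played by a real trajectory in imaginary time
\cite{COLEMAN,SCHMID}. That theory has a rigorous basis in Agmon's estimates \cite{AGMON,HS,CDKS}.

Less is known when the particle moves along the border of the barrier. If the tangent momentum is conserved, it can be separated out; a
recent treatment is Ref.~\cite{BARNI}. Otherwise one needs complex trajectories \cite{MILLER,DYK}. There are many of them, and the
Hamilton-Jacobi equation alone does not say which ones contribute. Meshkov \cite{MESH} showed that scattering in a conducting channel can
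make the underbarrier decay depend on the total energy instead of the transverse one.

Ivlev \cite{IVLEV,IVLEV0} considered a $\delta$-well wire with a smooth non-homogeneity in an electric field. He wrote the penetration
parameter as $\exp(-BW)$, where $B$ is the large semiclassical parameter and $W=4/3$ for a homogeneous wire. For a Gaussian profile of
dimensionless width $a$, and a particular amplitude and energy, he obtained
\begin{equation}
\label{claim}
W\simeq2.0\,(a_R-a),\qquad a_R\simeq2.27 .
\end{equation}
He concluded that at $a>a_R$ the wire is emptied within a nonsemiclassical time. This effect of underbarrier interference is the main result
of Ref.~\cite{IVLEV}.

In this paper the true exponent of that model is found. The result is Eq.~(\ref{W}). It confirms that a tangent momentum together with a
non-homogeneity enhances tunneling exponentially. It disproves Eq.~(\ref{claim}) and the threshold: the exponent grows with $a$ and is
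always positive.

Agmon's method gives only a one-sided estimate, with the exponent for the total energy, and that exponent is never the true one here. The
missing part comes from tunneling in the tangent momentum. It has the same form as the exponent in the theory of adiabatic ionization
\cite{SOLOVEV}. Sharp results on tunneling in phase space exist for wells and resonances \cite{NAKAMURA,GM,DR}, and lower bounds exist for
excited states of double wells \cite{FSW}. Those works do not cover a scattering state of the present type, and we know of no earlier
determination of its exponent.

We do not assume a semiclassical form of the wave function, so no Stokes lines have to be followed. The problem is reduced exactly to an
equation on the wire in Sec.~\ref{wire}, and the result is stated in Sec.~\ref{sol}. It is proved in Secs.~\ref{axis} and \ref{mom}. In
Sec.~\ref{traj} it is compared with the trajectory of Ref.~\cite{IVLEV}. The time-dependent problem and impurities are treated in
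Sec.~\ref{dyn}.

\section{FORMULATION OF THE PROBLEM}
\label{form}

We use the model and the units of Ref.~\cite{IVLEV}. The wire lies along the $y$ axis, and far from the non-homogeneity its transverse level
is $-u_0$. Lengths are measured in $u_0/{\cal E}$, where ${\cal E}$ is the field. The Schr\"odinger equation is
\begin{equation}
\label{schr}
-h^2\nabla^2\psi-2h\lambda(y)\delta(x)\psi-|x|\psi=-g\psi,\qquad g=1-\gamma,\quad 0<\gamma<1,
\end{equation}
where $h=1/B=\hbar{\cal E}/(u_0\sqrt{2m_eu_0})$. We consider $\psi$ even in $x$, so that $h\,\partial_x\psi=-\lambda\psi$ at $x=+0$. We write
$\lambda=1+q$ and
\begin{equation}
k=\sqrt\gamma,\qquad \mu(p)=\sqrt{p^2+g},\qquad b(p)=\tfrac43\mu^3(p),\qquad P(y)=\sqrt{\lambda^2(y)-g}.
\end{equation}
Here $k$ is the incident tangent momentum and $P(y)$ is the local one. The function $b(p)$ is the WKB exponent at the tangent momentum $p$,
and $b(k)=4/3$. The profile obeys two conditions.

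(A) The function $\lambda$ is holomorphic in a strip $|\im y|<d$, and $|q|\le Ce^{-c_0|\re y|}$ in every narrower strip, with $c_0>0$. On the
real axis $\lambda$ is real and exceeds $\sqrt g$. Thus there is no classical reflection, and $k_0=\inf_{y\in\mathbb R}P(y)$ lies in $(0,k]$.

(B) For $0\le p<k_0$ the equation
\begin{equation}
\label{root}
\lambda(y)=\mu(p)
\end{equation}
has roots with $0<\im y<d$. Among the lowest of them one can choose a continuously differentiable $Y(p)$. Its height $v(p)=\im Y(p)$ strictly
decreases and tends to zero as $p\to k_0$. For $p$ in any compact part of $[0,k_0)$ there is a uniform gap $\eta_0>0$: no root has
$v(p)<\im y<v(p)+\eta_0$.

The Gaussian profile satisfies both conditions, as shown in Sec.~\ref{gauss}. Another example is the constriction
$\lambda=1-\lambda_1/\cosh^2(y/a)$ with $0<\lambda_1<1-\sqrt g$, for which $Y=ia\arccos\sqrt{\lambda_1/(1-\mu)}$.

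The profile and $\gamma$ are fixed while $h\to0$. Positive constants $C$ and $c$ do not depend on $h$. The sign $\asymp$ means that the ratio
of the two sides stays between such constants.

\section{EQUATION ON THE WIRE}
\label{wire}

\subsection{Outgoing waves}

Let $\Ci={\rm Bi}+i{\rm Ai}$ be the outgoing combination of Airy functions. At $x>0$ the outgoing solution with the tangent momentum $p$ is
$\Phi(x,p)e^{ipy/h}$, where
\begin{equation}
\Phi(x,p)=\frac{\Ci[h^{-2/3}(\mu^2-x)]}{\Ci(h^{-2/3}\mu^2)},\qquad
m(p)\equiv-h\,\partial_x\Phi(0,p)=h^{1/3}\frac{\Ci'}{\Ci}(h^{-2/3}\mu^2).
\end{equation}
For a superposition of these waves the boundary condition is an exact equation for $f(y)=\psi(0,y)$,
\begin{equation}
\label{eq}
m(hD)f=\lambda f,\qquad D=-i\,d/dy .
\end{equation}

Take the region $\Sigma=\{|\im p|<\kappa(1+|\re p|)\}$, with $\kappa$ so small that $|\arg\mu^2|<\pi/4$ there. By the Airy asymptotics and
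the Wronskian \cite{OLVER}, the even function $m$ is holomorphic in $\Sigma$ for small $h$, and
\begin{equation}
\label{m}
m=\mu+O(h\mu^{-2})\ \ \text{in }\Sigma,\qquad \im m=-\mu\,e^{-b/h}[1+O(h)]\ \ \text{for real }p .
\end{equation}
By Rouch\'e's theorem $m=1$ has two roots in $\Sigma$. They are simple and equal to $\pm k_h$, with $k_h=k+O(h)$. Linearizing $m$ at $\re k_h$
gives $\im k_h\asymp e^{-4/(3h)}$. This is the ordinary leakage of a homogeneous wire, and we put $\nu=\im k_h/h$. On the real axis
$|m-1|\ge c\min_\pm|p\mp k_h|$. Since $|\ln\im k_h|=O(1/h)$,
\begin{equation}
\label{log}
\int_{-2}^{2}\frac{dp}{|m-1|}\le\frac Ch,\qquad |m-1|\ge c|p|\ \ \text{for }|p|\ge2 .
\end{equation}

\subsection{Scattering state}

The state with a wave incident along the wire, and with nothing incident from outside, is
\begin{equation}
\label{scat}
f=e^{ik_hy/h}+f_s,\qquad [m(hD)-\lambda]f_s=q\,e^{ik_hy/h},\qquad f_s\in H^1(\mathbb R).
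\end{equation}
The transmitted and reflected waves decay slowly because of the leakage, so they belong to the Sobolev space $H^1$. The operator
$m(hD)-1:H^1\to L^2$ is invertible, and $q$ is a compact perturbation of it. The sum has no kernel because $\im m<0$. By the Fredholm
alternative, $f_s$ exists and is unique.

To continue $f_s$ to complex $y$ we use the argument of Ref.~\cite{CT}. Replacing $q(y)$ by $q(y+\zeta)$ gives a holomorphic family of
Fredholm operators for $|\im\zeta|<d$. The set of $\zeta$ where the operator is not invertible is discrete. It is also invariant under real
shifts, so it is empty. Hence $f_s(\cdot+\zeta)$ is holomorphic in $\zeta$ with values in $H^1$. At fixed $h$, therefore, $f_s$ and its
derivatives tend to zero as $|\re y|\to\infty$, uniformly in every narrower strip.

Define the Fourier transforms
\begin{equation}
t(p)=\int e^{-ipy/h}q(y)f(y)\,dy,\qquad \hat q(s)=\int e^{-isy}q(y)\,dy .
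\end{equation}
For any $d'<d$ a shift of the contour gives $|\hat q(s)|\le Ce^{-d'|\re s|}$ at $|\im s|\le c_0/2$. In the same way $t$ decays as
$e^{-d'|p|/h}$ at fixed $h$. The transform of $f_s$ is $t/(m-1)$. Therefore
\begin{align}
\label{int}
t(p)&=\hat q\Big(\frac{p-k_h}h\Big)+\int\frac{dp'}{2\pi h}\,\hat q\Big(\frac{p-p'}h\Big)\frac{t(p')}{m(p')-1},\\
\label{psi}
\psi(x,y)&=\Phi(x,k_h)e^{ik_hy/h}+\int\frac{dp}{2\pi h}\,\Phi(x,p)\frac{t(p)}{m(p)-1}\,e^{ipy/h}.
\end{align}

\subsection{Emitted flux}

The current density is $2h\,\im(\bar\psi\nabla\psi)$, and the incident flux in the half-plane $x>0$ is $hk$ to leading order. In these units
the scattered wave carries through the barrier the flux $J(p)\,dp$, where
\begin{equation}
\label{J}
J(p)=\frac{|\im m(p)|}{\pi kh^2}\,\frac{|t(p)|^2}{|m(p)-1|^2}.
\end{equation}
The exponentially narrow lines at $p=\pm k_h$ describe the ordinary leakage from the infinite homogeneous parts of the wire. We leave them
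out and define the probability of emission at the non-homogeneity as
\begin{equation}
Q=\int_{||p|-k|>\sqrt h}J(p)\,dp .
\end{equation}

\section{SOLUTION}
\label{sol}

\subsection{The exponent}

Put $\phi(p)=\int_{|p|}^{k_0}v(p')\,dp'$ for $|p|\le k_0$, and $\phi=0$ otherwise. This function has the Lipschitz constant $v(0)<d$. Define
\begin{equation}
\label{W}
W=\min_{0\le p\le k_0}\left[\frac43(p^2+1-\gamma)^{3/2}+2\int_p^{k_0}\im Y(p')\,dp'\right].
\end{equation}
Under conditions (A) and (B) we prove that
\begin{gather}
\label{R1}
\lim_{h\to0}h\ln Q=-W,\\
\label{R2}
\lim_{h\to0}h\ln\int_IJ\,dp=-\inf_I\,(b+2\phi),\\
\label{R3}
\limsup_{h\to0}\,h\ln\left|\frac{\psi(x,y)}{\psi(0,0)}\right|^2\le-W .
\end{gather}
In Eq.~(\ref{R2}), $I$ is any closed interval of positive length inside $(0,k_0)$. In Eq.~(\ref{R3}) the point is fixed and $x\ge1$. The
penetration parameter of Ref.~\cite{IVLEV} is the squared ratio in Eq.~(\ref{R3}) at one such point.

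The derivative of $b+2\phi$ is $4p\mu-2v$. It strictly increases, is negative at $p=0$, and is positive at $p=k_0$. So the minimum is reached
at the single interior point $p_*$ where
\begin{equation}
\label{star}
v(p_*)=2p_*\mu(p_*).
\end{equation}
It follows that
\begin{equation}
\label{range}
\tfrac43(1-\gamma)^{3/2}<W<\tfrac43 .
\end{equation}
For a family of profiles $\lambda(y/a)$ the function $\phi$ is proportional to $a$. Hence $W$ strictly increases with $a$. It tends to
$\frac43(1-\gamma)^{3/2}$ as $a\to0$, so the lower limit in Eq.~(\ref{range}) cannot be raised.

\subsection{Gaussian wire}
\label{gauss}

The profile of Ref.~\cite{IVLEV} is $\lambda=\sqrt{1+\alpha^2}$ with $\alpha=\alpha_0e^{-y^2/a^2}$. For it $k_0=k$. The solutions of
$\alpha^2(y)=-\epsilon$, $\epsilon>0$, obey
\begin{equation}
\label{gr}
2y^2/a^2=\ell\pm(2n+1)\pi i,\qquad \ell=\ln(\alpha_0^2/\epsilon),\quad n=0,1,\dots
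\end{equation}
Their distances from the real axis are
\begin{equation}
\frac a2\Big[\sqrt{\ell^2+(2n+1)^2\pi^2}-\ell\Big]^{1/2}.
\end{equation}
These distances strictly increase with $n$ and with $\epsilon$, and they tend to zero as $\epsilon\to0$.

Let $d$ be the distance for $n=0$ and $\epsilon=1$. In the strip $|\im y|<d$ the function $1+\alpha^2$ avoids $(-\infty,0]$, so condition (A)
holds. Equation (\ref{root}) corresponds to $\epsilon=\gamma-p^2<1$, and the root with $n=0$ satisfies condition (B). Thus
\begin{equation}
\label{WG}
W=\min_{0\le p\le\sqrt\gamma}\left\{\frac43(p^2+1-\gamma)^{3/2}
+a\int_p^{\sqrt\gamma}\Big[\sqrt{\ell^2+\pi^2}-\ell\Big]^{1/2}dp'\right\},\qquad \ell=\ln\frac{\alpha_0^2}{\gamma-p'^2}.
\end{equation}

Put $\epsilon_*=\gamma-p_*^2$. Then $W\ge b(p_*)=\frac43(1-\epsilon_*)^{3/2}\ge\frac43-2\epsilon_*$. For $n=0$, Eq.~(\ref{gr}) gives
$|\re Y|=\pi a^2/(4v)$ and $\ell=\pi^2a^2/(8v^2)-2v^2/a^2$. Since $v(p_*)<2\sqrt\gamma$ by Eq.~(\ref{star}),
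\begin{equation}
\label{small}
0<\frac43-W<2\alpha_0^2\exp\left(-\frac{\pi^2a^2}{32\gamma}+\frac{8\gamma}{a^2}\right).
\end{equation}
Equation (\ref{claim}) was obtained for $\gamma=0.2$ and $\alpha_0^2=0.03$. At $a=2.27$ the right side of Eq.~(\ref{small}) is
$0.06\,e^{-7.63\ldots}<3\times10^{-5}$. So in the whole range $a\ge2.27$, where instant tunneling was predicted,
\begin{equation}
\tfrac43-3\times10^{-5}<W<\tfrac43 .
\end{equation}

A large enhancement requires a narrow non-homogeneity. For $\alpha_0^2=\gamma$, the choice $p=0$ in Eq.~(\ref{WG}) gives
$W<\frac43(1-\gamma)^{3/2}+a\sqrt{\pi\gamma}$. At $\gamma=0.8$ and $a=0.3$ this is less than $0.6$.

\section{SEMICLASSICAL APPROXIMATION NEAR THE REAL AXIS}
\label{axis}

Let $S(y)=\int_0^yP\,dy'$ and $\xi=\re y$. In this section we prove, using only condition (A), that in some strip $|\im y|\le\delta$
\begin{equation}
\label{wkb}
|f(y)|\le Ce^{\nu|\xi|}e^{-\im S(y)/h},\qquad\text{and}\qquad |f(y)|\asymp e^{-\im S(y)/h}\ \ \text{at each fixed }y .
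\end{equation}
We adapt the complex WKB method \cite{FED} to the nonlocal equation (\ref{eq}). All considerations are in a strip so thin that $P$ is
holomorphic and $\re P\ge k_0/2$ there.

\subsection{Reduction to a differential equation}

Write $(p^2-k_h^2)/(m-1)=m+1+hr(p)$. Then
\begin{equation}
hr(p)=\frac{(\mu^2-m^2)(p)-(\mu^2-m^2)(k_h)}{m(p)-1}.
\end{equation}
The numerator is $O(h)$ by Eq.~(\ref{m}) and vanishes at $\pm k_h$. So $r$ is holomorphic in $\Sigma$, and $|r|\le C/(1+|p|)$.

Equation (\ref{eq}) reads $[m(hD)-1]f=qf$, whence
\begin{equation}
(h^2D^2-k_h^2)f=[m(hD)+1+hr(hD)](qf).
\end{equation}
We substitute $m(hD)(qf)=q\lambda f+[m(hD),q]f$ and $q(\lambda+1)=P^2-k^2$. With $\Theta=S+(k_h-k)y$ the result is
\begin{equation}
\label{ode}
h^2f''+\Theta'^2f={\cal R},\qquad {\cal R}=2(k_h-k)(P-k)f-[m(hD),q]f-h\,r(hD)(qf).
\end{equation}

\subsection{Estimate of the remainder}

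Let $s(p)$ be either $r$ or $m/\mu^2$. Both are holomorphic and $O(1/(1+|p|))$ in $\Sigma$. The operator $s(hD)$ acts as
\begin{equation}
s(hD)F(y)=\int K_s(z)F(y-hz)\,dz,\qquad K_s(z)=\int\frac{dp}{2\pi}\,e^{ipz}s(p).
\end{equation}
Move the $p$ contour to $\im p=\pm\frac\kappa2(1+|\re p|)$, according to the sign of $z$. This shows that $K_s$ continues to the two sectors
$|\im z|<\frac\kappa4|\re z|$, where
\begin{equation}
\label{ker}
|K_s(z)|\le C|z|^{-1/2}e^{-c|z|}.
\end{equation}

For $|\sigma|\le\sigma_0$ the level line $\Gamma_\sigma=\{\im S=\sigma\}$ is a graph over the real axis. Its height and slope are
$O(\sigma_0)$. If $\sigma_0$ is small and $y\in\Gamma_\sigma$, the $z$ contour can be deformed within the sectors so that $y'=y-hz$ runs
along $\Gamma_\sigma$. With ${\cal L}=g-h^2d^2/dy^2$ and $s=m/\mu^2$ we have $m(hD)=s(hD){\cal L}$, and so
\begin{equation}
\label{comm}
[m(hD),q]f(y)=\int K_s(z)\Big\{[q(y')-q(y)]\,{\cal L}f(y')-2h^2q'(y')f'(y')-h^2q''(y')f(y')\Big\}dz .
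\end{equation}

On $\Gamma_\sigma$, parametrized by $\xi$, introduce
\begin{equation}
X=e^{-\nu|\xi|}\big(|f|+|hf'|\big),\qquad X_2=X+e^{-\nu|\xi|}|h^2f''|.
\end{equation}
Both are bounded at fixed $h$. For any nonnegative $F$ put $F^*(\xi)=\sup_{\xi'}e^{-|\xi-\xi'|/\sqrt h}F(\xi')$, and note that $F^{**}=F^*$.

At $y'$ the functions $q$, $q'$, and $q''$ are bounded by $Ce^{-c_0|\xi|+c_0h|z|}$. The difference $q(y')-q(y)$ has the same bound with an
extra factor $h|z|$. The kernel (\ref{ker}) absorbs the growing factor $e^{(c_0h+\nu h+\sqrt h)|z|}$. Also $k_h-k=O(h)$ and
$P-k=O(e^{-c_0|\xi|})$. Hence the three terms of ${\cal R}$ obey
\begin{equation}
\label{R}
e^{-\nu|\xi|}|{\cal R}|\le Ch\,e^{-c_0|\xi|}X_2^* .
\end{equation}
Now Eq.~(\ref{ode}) gives $X_2\le CX+ChX_2^*$. Therefore $X_2^*\le CX^*$ for small $h$.

\subsection{Amplitudes}

Define $a_\pm=\frac12[f\pm hf'/(i\Theta')]e^{\mp i\Theta/h}$. By Eq.~(\ref{ode}),
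\begin{equation}
\label{amp}
a_\pm'=\pm\frac{e^{\mp i\Theta/h}}{2i\Theta'}\left(\frac{\cal R}h-\frac{\Theta''}{\Theta'}\,hf'\right).
\end{equation}
On $\Gamma_\sigma$ we have $|e^{i\Theta/h}|\asymp e^{-\sigma/h-\nu\xi}$. The quantity $N=e^{-\sigma/h}|a_+|+e^{\sigma/h}|a_-|$ thus satisfies
\begin{equation}
\label{NX}
ce^{-\nu|\xi|}N\le|f|+|hf'|\le Ce^{\nu|\xi|}N .
\end{equation}
Equations (\ref{R}) and (\ref{amp}) give $|dN/d\xi|\le Ce^{-c_0|\xi|/2}X^*$. So $N$ is bounded at fixed $h$, and
\begin{equation}
|dN/d\xi|\le Ce^{-c_0|\xi|/2}N^* .
\end{equation}
Integration yields $N(\xi')\le N(\xi)+C\sqrt h\,e^{|\xi-\xi'|/\sqrt h}N^*(\xi)$. Hence $N^*\le2N$ for small $h$. Gronwall's inequality now
shows that all values of $N$ on $\Gamma_\sigma$ are comparable, uniformly in $h$ and $\sigma$.

The derivatives (\ref{amp}) decay exponentially in $|\xi|$, uniformly in $\sigma$ at fixed $h$. So $a_\pm$ have limits at
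$\xi\to\pm\infty$ which do not depend on $\sigma$. At both ends $\Theta-k_hy$ tends to a real constant. Equation (\ref{scat}) then gives
$|a_+(-\infty)|=1$ and $a_-(+\infty)=0$. With $T=a_+(+\infty)$ and $R=a_-(-\infty)$ we obtain
\begin{equation}
N(\xi)\asymp|T|e^{-\sigma/h}\asymp e^{-\sigma/h}+|R|e^{\sigma/h}.
\end{equation}
At $\sigma=\sigma_0$ this gives $|R|\le C|T|e^{-2\sigma_0/h}$. At $\sigma=0$ it gives $|T|\asymp1+|R|$. Therefore $|T|\asymp1$ and
$N\asymp e^{-\sigma/h}$.

The first part of Eq.~(\ref{wkb}) follows from Eq.~(\ref{NX}), for any strip $|\im y|\le\delta$ contained in $|\im S|\le\sigma_0/2$. Near a
fixed point of that strip the holomorphic function $fe^{-iS/h}$ is bounded, and so is its derivative. Thus $hf'=iPf+O(he^{-\im S/h})$, and
Eq.~(\ref{NX}) gives the second part.

Finally, we evaluate $t(p)$ on the real axis and on the line $\im y=\delta$, where $\im S\ge k_0\delta/2$. For all real $p$ this gives
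\begin{equation}
\label{t0}
|t(p)|\le C,\qquad |t(p)|\le Ce^{(p-k_0/2)\delta/h}.
\end{equation}

\section{MOMENTUM DISTRIBUTION}
\label{mom}

\subsection{Allowed rates of decay}
\label{max}

The following statement shows that $t(p)$ can decay only at a rate equal to the height of a root of Eq.~(\ref{root}). Testing an equation at
a weighted maximum is borrowed from the theory of viscosity solutions \cite{CIL}.

{\it Let $\theta(p)$ be a bounded real function with a Lipschitz constant $L<d$ and with $\theta(k)=0$. Let $|t|e^{\theta/h}$ reach its
maximum $M_h$ at $p_h$. Suppose that along a sequence $h\to0$ one has $M_h\ge1$ and $p_h\to p_0\ne\pm k$, and that $\theta$ is continuously
differentiable near $p_0$. Then $\lambda(y)=\mu(p_0)$ has a root with $\im y=-\theta'(p_0)$.}

To prove it, choose $d'\in(L,d)$ and put
\begin{equation}
\omega_h(s)=M_h^{-1}\,t(p_h+hs)\,e^{\theta(p_h+hs)/h}.
\end{equation}
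Then $|\omega_h|\le1$ and $|\omega_h(0)|=1$. A subsequence converges weakly$^*$ in $L^\infty$ to some $\omega$. Fix $s$ and multiply
Eq.~(\ref{int}), taken at $p=p_h+hs$, by $e^{\theta(p)/h}/M_h$.

The first term is at most $Ce^{-(d'-L)|p-k|/h}$ and tends to zero. Fix a small $\Delta>0$. The part of the integral with $|p'-p_0|>\Delta$ is
at most
\begin{equation}
\frac Ch\int_{|p'-p_0|>\Delta}e^{-(d'-L)|p-p'|/h}\frac{dp'}{|m(p')-1|},
\end{equation}
which tends to zero by Eq.~(\ref{log}). In the remaining part put $p'=p_h+hs'$. The kernel acting on $\omega_h(s')$ is dominated by
$Ce^{-(d'-L)|s-s'|}$. It converges in $L^1(ds')$ to $K(s-s')$, where
\begin{equation}
K(s)=\frac{\hat q(s)\,e^{\theta'(p_0)s}}{2\pi[\mu(p_0)-1]}.
\end{equation}
Hence $\omega_h(s)\to(K*\omega)(s)$ for every $s$. Therefore $\omega=K*\omega$, and $\omega\ne0$ because $|(K*\omega)(0)|=1$.

Wiener's lemma \cite{KATZ} states that, if $K\in L^1$ and $\int K(s)e^{is\xi}ds\ne1$ for all real $\xi$, then $1-K*$ has an inverse of the
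form $1+K_1*$ with $K_1\in L^1$. That would force $\omega=0$. So for some real $\xi$
\begin{equation}
1=\int K(s)e^{is\xi}ds=\frac{q(\xi-i\theta'(p_0))}{\mu(p_0)-1},
\end{equation}
which proves the statement.

\subsection{Upper bound}

Given $\epsilon>0$, choose a continuously differentiable $\theta\ge\phi-\epsilon$ with compact support in $(-k_0,k_0)$ and with
$|\theta'(p)|<v(|p|)$ on that interval. Suppose that $M_h\to\infty$ along a sequence. Since $|t|\le C$, the points $p_h$ lie in the support
of $\theta$ and have a limit point $p_0$ there.

By Sec.~\ref{max}, Eq.~(\ref{root}) at $p_0$ has a root with $|\im y|<v(|p_0|)$. But the roots are symmetric under complex conjugation, and
none is real for $|p_0|<k_0$. This contradicts the definition of $v$. So $M_h$ is bounded, and for all real $p$
\begin{equation}
\label{up}
|t(p)|\le C_\epsilon\,e^{-[\phi(p)-\epsilon]/h}.
\end{equation}

\subsection{Lower bound}

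We call $p\in(0,k_0)$ {\it sharp} if for every neighborhood $I$ of $p$
\begin{equation}
\label{sharp}
\liminf_{h\to0}\,h\ln\sup_I|t|\ge-\phi(p).
\end{equation}

First we show that all $p$ close to $k_0$ are sharp. The argument is that of the G\"artner--Ellis theorem \cite{DZ}. When $v(p)<\delta$, the
point $Y(p)$ lies in the strip of Sec.~\ref{axis}, and $P(Y)=p$. Then
\begin{equation}
\im S(Y(p))=p\,v(p)+\phi(p),
\end{equation}
because both sides have the derivative $pv'$ and vanish as $p\to k_0$. Take $p$ so close to $k_0$ that this number is also less than
$k_0\delta/2$. Since $q(Y)=\mu(p)-1\ne0$, Eq.~(\ref{wkb}) gives
\begin{equation}
\label{lap}
\left|\int\frac{dp'}{2\pi h}\,t(p')e^{ip'Y/h}\right|=|q(Y)f(Y)|\asymp e^{-[\phi(p)+pv(p)]/h}.
\end{equation}
By the second bound in Eq.~(\ref{t0}), the region $p'<0$ contributes $O(e^{-k_0\delta/2h})$, which is negligible. For $p'>0$ we use
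Eq.~(\ref{up}). The function $\phi(p')+p'v(p)$ has a unique minimum at $p'=p$ and grows linearly at infinity. So the region outside any
neighborhood of $p$ is exponentially negligible as well. The value (\ref{lap}) must come from that neighborhood. Shrinking it gives
Eq.~(\ref{sharp}).

Now suppose that some $p_1\in(0,k_0)$ is not sharp. Then there are $\epsilon_1,\Delta>0$ such that, along a sequence $h\to0$,
\begin{equation}
\label{hole}
|t|\le e^{-(\phi+\epsilon_1)/h}\quad\text{on }[p_1-\Delta,p_1+\Delta]\subset(0,k_0).
\end{equation}
Choose a sharp point $p_2>p_1+\Delta$ and a point $p_3\in(p_2,k_0)$. Let $\chi$ be the continuous function which vanishes outside
$[p_1-\Delta,p_3]$, is linear on $[p_1-\Delta,p_1]$, and equals $p_3-p$ on $[p_1,p_3]$. Put $\theta=\phi+\eta\chi$. Take $\eta>0$ so small
that the Lipschitz constant of $\theta$ is below $d$, that $\eta\max\chi<\epsilon_1$, and that $\eta$ is below the gap $\eta_0$ on
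$[p_1,p_3]$.

Since $p_2$ is sharp, $\liminf h\ln M_h\ge\eta\chi(p_2)>0$. By Eq.~(\ref{up}), $h\ln(|t|e^{\theta/h})\le\eta\chi+o(1)$ uniformly in $p$. On
the interval (\ref{hole}) this logarithm is negative. Hence every limit point $p_0$ of $p_h$ lies in $[p_1+\Delta,p_2]$. There
$-\theta'=v+\eta$, so Sec.~\ref{max} gives a root of height $v(p_0)+\eta$. This contradicts the gap. Thus every point of $(0,k_0)$ is sharp.

\subsection{Flux and wave function}

We convert Eq.~(\ref{sharp}) into an integral bound. Fix $p_1\in(0,k_0)$, a small $\Delta>0$, and $d'\in(v(0),d)$. For $|p-p_1|<\Delta$ we
split the integral in Eq.~(\ref{int}) at $|p'-p|=\Delta$. The near part is estimated by the Schwarz inequality. The far part and the first
term are estimated by Eqs.~(\ref{log}) and (\ref{up}) and the Lipschitz bound on $\phi$. This gives
\begin{equation}
|t(p)|\le\frac C{\sqrt h}\left(\int_{|p'-p_1|<2\Delta}|t|^2dp'\right)^{1/2}+e^{-\{\phi(p)+[d'-v(0)]\Delta-o(1)\}/h}.
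\end{equation}
In a small enough neighborhood of $p_1$ the last term is exponentially smaller than $e^{-\phi(p_1)/h}$. Since $p_1$ is sharp, the integral of
$|t|^2$ is at least $e^{-[2\phi(p_1)+o(1)]/h}$. Here $\Delta$ is arbitrarily small. Together with Eqs.~(\ref{m}), (\ref{J}), and (\ref{up}),
this proves Eq.~(\ref{R2}).

An interval $I$ containing $p_*$ gives the lower bound in Eq.~(\ref{R1}). In the domain which defines $Q$ we have $|m-1|\ge c\sqrt h$, so
\begin{equation}
\label{Jup}
J\le Ch^{-3}\mu\,e^{-b/h}|t|^2 .
\end{equation}
With Eq.~(\ref{up}) this gives the upper bound in Eq.~(\ref{R1}).

For real $z$ one has $|\Ci(z)|\asymp(1+|z|)^{-1/4}\exp(\frac23z_+^{3/2})$, where $z_+=\max(z,0)$. Also $\mu^3-(\mu^2-1)^{3/2}\ge\mu$ for
$\mu\ge1$. Therefore at $x\ge1$
\begin{equation}
|\Phi(x,p)|\le Ch^{-1/6}\mu^{1/2}\times
\begin{cases}e^{-b(p)/(2h)},&|p|\le k,\\ e^{-2\mu(p)/(3h)},&|p|>k.\end{cases}
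\end{equation}
At fixed $x\ge1$ the factor $\Phi(x,k_h)$ is $O(h^{-1/6}e^{-2/(3h)})$. We insert these bounds into Eq.~(\ref{psi}) and use Eqs.~(\ref{log}),
(\ref{range}), and (\ref{up}). The result is $|\psi(x,y)|^2\le e^{-[W-o(1)]/h}$. Since $|\psi(0,0)|\asymp1$ by Eq.~(\ref{wkb}), this proves
Eq.~(\ref{R3}).

\section{CLASSICAL TRAJECTORIES IN IMAGINARY TIME}
\label{traj}

The exponent has a simple interpretation, which is not needed for the proof. A particle leaves the wire at the complex point $Y(p)$ with the
transverse momentum $i\mu$. In the imaginary time $-i\tau$ it moves as
\begin{equation}
x=2\mu\tau-\tau^2,\qquad y=Y(p)-2ip\tau .
\end{equation}
It reaches the exit $x=\mu^2$ at $\tau=\mu$. Equation (\ref{star}) says that the exit coordinate $y$ is real. For the Gaussian wire there are
two such trajectories, with exits at $y=\pm\pi a^2/[4v(p_*)]$. Both have $p_*<k$, so the particle loses tangent momentum and meets a lower
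barrier.

The trajectory of Ref.~\cite{IVLEV} obeys the same condition of a real exit. But it starts on the imaginary axis, at $y=iv_b$, with the
momentum $p_b=P(iv_b)>k$. The sum $A_0+A_1$ of the actions found in Sec.~VIII of that paper can be written as
\begin{equation}
\label{false}
h(A_0+A_1)=b(p_b)-2\int_0^{v_b}[p_b-P(i\eta)]\,d\eta .
\end{equation}
Here the barrier term $b(p_b)$ exceeds $4/3$. The whole reduction comes from the integral, which is positive because $P(i\eta)$ increases
with $\eta$. This term means that the Fourier amplitude of the wave in the wire is exponentially large at $p=p_b$. By Eq.~(\ref{t0}) that
amplitude is bounded. So this saddle point does not contribute to the flux.

As noted in Ref.~\cite{IVLEV}, the corresponding branch carries a flux toward the wire at $y<0$. A solution containing such a beam needs a
source outside the barrier and does not describe escape.

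\section{HOW LONG A PARTICLE STAYS IN THE WIRE}
\label{dyn}

Reference \cite{IVLEV} also describes instant tunneling as a dynamical process after the release of a localized state. We exclude that
process by an estimate of the standard Agmon type \cite{AGMON,HS,CDKS}. Conditions (A) and (B) are not used.

Let $H$ be the Hamiltonian of Eq.~(\ref{schr}) with any bounded real $\lambda(y)$ and an additional bounded potential $U(x,y)\ge-U_0$. Suppose
that $G=1-\gamma-U_0>0$. This includes the weak impurities of Ref.~\cite{IVLEV}. Fix $0<\epsilon<G/3$, and close the barrier by replacing
$-|x|$ with $-\min(|x|,G-\epsilon)$. Call the resulting Hamiltonian $H_0$ and its regular potential $V_0$.

Let $\Psi$ be any normalized state whose $H_0$ energies do not exceed $-g$. It may have any tangent momentum allowed by this restriction.
With the time $\tau$ measured in $\hbar B/u_0$, we prove for $h\le1$ that
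\begin{equation}
\label{life}
\int_{|x|>G-2\epsilon}\big|e^{-i\tau H/h}\Psi\big|^2dx\,dy\le C(1+\tau^2)\exp\left[-\frac4{3h}(G-3\epsilon)^{3/2}\right].
\end{equation}

Take $F(x)=\chi_0(x)e^{\rho(x)/h}$. The smooth cutoff $\chi_0$ vanishes near $x=0$ and equals one at $|x|\ge\epsilon$. The function $\rho$ is
zero at $|x|\le\epsilon$, and $d\rho/d|x|=\sqrt{(G-2\epsilon-|x|)_+}$ elsewhere. At $|x|\ge G-2\epsilon$ it has the constant value
$\rho_0=\frac23(G-3\epsilon)^{3/2}$. Since $V_0+g\ge\max(G-|x|,\epsilon)$,
\begin{equation}
(V_0+g)F^2-h^2F'^2\ge\epsilon F^2-Ch^2 .
\end{equation}

For $s\ge0$ put $\Psi_s=e^{s(H_0+g)}\Psi$, so that $\|\Psi_s\|\le1$. Let ${\cal N}(s)=\|F\Psi_s\|^2$. The $\delta$ well drops out because $F$
vanishes on it, and integration by parts gives
\begin{equation}
\label{grow}
\frac12\frac{d{\cal N}}{ds}=\re\langle F\Psi_s,F(H_0+g)\Psi_s\rangle\ge\|h\nabla(F\Psi_s)\|^2+\epsilon{\cal N}-Ch^2 .
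\end{equation}
If ${\cal N}(0)>Ch^2/\epsilon$, then ${\cal N}$ grows without limit. This is impossible because $F$ is bounded at fixed $h$. Hence
$\|F\Psi\|\le Ch$.

The same bound holds for $(H_0+g)\Psi$. Indeed, this vector lies in the same spectral subspace, and its norm is bounded because $H_0\ge-C$.
Equation (\ref{grow}) at $s=0$ then gives $\|h\nabla(F\Psi)\|\le Ch$. Thus in the region $|x|>G-2\epsilon$ the norms of $\Psi$ and
$h\nabla\Psi$ are $O(he^{-\rho_0/h})$. This is also true for $\Psi(\tau)=e^{-i\tau H_0/h}\Psi$ at all times.

Let the smooth cutoff $\chi_1(x)$ equal one at $|x|\le G-2\epsilon$ and zero at $|x|\ge G-\epsilon$. On its support $H=H_0$, so
\begin{equation}
(ih\partial_\tau-H)\chi_1\Psi(\tau)=-[H_0,\chi_1]\Psi(\tau).
\end{equation}
The right side has the norm $O(he^{-\rho_0/h})$. Duhamel's formula gives
\begin{equation}
\|e^{-i\tau H/h}\Psi-\Psi(\tau)\|\le C(1+|\tau|)e^{-\rho_0/h},
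\end{equation}
and Eq.~(\ref{life}) follows.

The time $\hbar/u_0$, during which the wire was predicted to be emptied, corresponds to $\tau=h$. By Eq.~(\ref{life}), an appreciable escape
takes an exponentially long time.

\section{DISCUSSIONS}

The exponent (\ref{W}) results from a competition between two processes. Lowering the tangent momentum to $p$ costs $2\phi(p)$. Crossing the
barrier afterwards costs $b(p)$. The tangent momentum reaches the optimal value $p_*$ by a transition which becomes less probable as the
profile widens. The enhancement is therefore strongest for a narrow profile, and it never exceeds the gain from using the whole longitudinal
energy.

Like Ref.~\cite{IVLEV}, we work with exponential accuracy, and the prefactor is not calculated. The two mirror trajectories of the Gaussian
wire should produce fringes in $J(p)$. We do not prove this, and it is the reason why Eq.~(\ref{R2}) is stated for intervals.

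Condition (B) is needed for the equality (\ref{R1}). Under condition (A) alone, Eqs.~(\ref{t0}) and (\ref{Jup}) still give
$Q\le Ch^{-3}\exp[-\frac4{3h}(1-\gamma)^{3/2}]$. For impurities in the barrier we have only the bound (\ref{life}). Nonstationary barriers
and magnetic fields are not considered.

\section{CONCLUSIONS}

The probability of emission from a non-homogeneous wire is $\exp[-BW+o(B)]$, where $W$ is given by Eq.~(\ref{W}), and by Eq.~(\ref{WG}) for
the Gaussian profile. The exponent is determined by the lowest complex root of $\lambda(y)=\sqrt{p^2+1-\gamma}$. It lies strictly between
$\frac43(1-\gamma)^{3/2}$ and $\frac43$, and it increases with the width of the profile. A tangent momentum does enhance tunneling, but the
predicted threshold of instant penetration does not exist.

\end{document}
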